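\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Tm}{T_{\max}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short proof of sharp one component regularity\\ for Navier-Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be a mild solution of the three-dimensional incompressible
Navier-Stokes equations and let $e$ be a unit vector. B. Han, Z. Lei, D. Li and
N. Zhao \cite{HLLZ} showed that $v$ stays regular up to a finite time $T^*$
provided that
$$\int_0^{T^*}\|v\cdot e\|^p_{\dot H^{\frac12+\frac2p}}\,dt<\infty$$
for some $p\in[2,\infty)$. We give a short proof of their theorem, in which one
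computation covers every $p$. Beyond the classical local theory, it needs only
Plancherel's theorem and the inequalities of H\"older, Young and Sobolev.
\end{abstract}

\section{Introduction}

We study the initial value problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\Delta v+\nabla P=0, &&x\in\R^3,\ t>0,\\
&\dv v=0, &&x\in\R^3,\ t>0,\\
&v(0,x)=v_0(x), &&x\in\R^3,
\end{aligned}
\right.
\end{equation}
for the velocity $v$ and the pressure $P$ of a viscous incompressible fluid. The
map $v\mapsto\lambda v(\lambda^2t,\lambda x)$ sends solutions to solutions, and
a norm that it preserves is called critical.

Leray \cite{Le} constructed global weak solutions of finite energy. By the
criterion that goes back to Prodi \cite{Pr} and Serrin \cite{Se}, such a
solution is regular as long as it lies in a critical space $L^p_tL^q_x$, where
$\frac2p+\frac3q=1$; the case $q=3$ is due to Escauriaza, Seregin and
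\v Sver\'ak \cite{ESS}. Much less is known when only one component of $v$ is
controlled. Chae and Wolf \cite{CW} treated one component in $L^p_tL^q_x$ with
$\frac2p+\frac3q<1$, and Wang, Wu and Zhang \cite{WWZ} reached the critical line
with the Lorentz space $L^{p,1}$ in time.

The first critical criterion for one component was found by Chemin and Zhang
\cite{CZ}. It is the finiteness of
$$I_p(v\cdot e)=\int_0^{T^*}\|v\cdot e\|^p_{\dot H^{\frac12+\frac2p}}\,dt,
\qquad e\in\mathbb S^2,$$
for some $4<p<6$. Chemin, Zhang and Zhang \cite{CZZ} allowed $4<p<\infty$, and
Han, Lei, Li and Zhao \cite{HLLZ} obtained the range $2\le p<\infty$. The purpose
of this article is to give a short proof of the latter result.

\begin{thm}[Han, Lei, Li and Zhao]\label{main}
Suppose that $v_0\in\dot H^{\frac12}$ is divergence free and that
$\Omega_0=\nabla\times v_0$ belongs to $L^{r_0}$, where $1<r_0<2$. Let
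$0<T^*<\infty$, and let
$$v\in C([0,T^*);\dot H^{\frac12})\cap L^2_{\rm loc}([0,T^*);\dot H^{\frac32})$$
be the mild solution of \eqref{NS}, with vorticity $\Omega=\nabla\times v$.
Assume that $I_p(v\cdot e)<\infty$ for some $p\in[2,\infty)$ and some
$e\in\mathbb S^2$. Then $v$ continues as a regular solution beyond $T^*$. In
particular $v\in C([0,T^*];\dot H^{\frac12})\cap L^2([0,T^*];\dot H^{\frac32})$,
and for every $0<t_0<T^*$,
$$\max_{0\le t\le T^*}\big(\|v(t)\|_{\dot H^{\frac12}}+\|\Omega(t)\|_{L^{r_0}}\big)
+\max_{t_0\le t\le T^*}\big(\|v(t)\|_{\dot H^1}+\|\nabla\Omega(t)\|_{L^{r_0}}\big)
<\infty.$$
\end{thm}

\begin{rem}
The proof in \cite{HLLZ} distinguishes the cases $p=2$, $2<p<4$, $p=4$ and $p>4$.
It uses horizontal paraproducts, horizontal Besov spaces, a fractional commutator
theorem and, for $p=2$, a logarithmic Gronwall argument. None of these appears
below, and we import no estimate from earlier work on one component criteria.
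\end{rem}

\begin{rem}
The theorem has since been extended. For $p=2$, Liu and Zhang \cite{LZ} let the
direction $e$ depend on time. For $p>2$, Luo, Yin and Zheng \cite{LYZ} replaced
the Sobolev norm by that of $\dot B^{1/2+2/p}_{2,\infty}$, using anisotropic Bony
decompositions and separate arguments for $p\le4$ and $p>4$. Guo, Xiong and Zhao
\cite{GXZ}, who take the nonlinear estimates of \cite{HLLZ} as an input, proved
the Besov criterion for $p=2$ and $H^1$ data, and removed the assumption on
$\Omega_0$ for $p>2$. Our argument also gives the theorem of \cite{LYZ} in a few
more lines; see Remark \ref{besov}.
\end{rem}

Let us outline the proof and say where its ingredients come from. After a rotation
$e=(0,0,1)$. We write
$$v=(v^h,u),\qquad \omega=\partial_1v^2-\partial_2v^1,\qquad
z=\partial_3u=-\dv_hv^h,\qquad \Lambda=|\nabla_h|,$$
so that $u=v^3$ is the controlled component, and we put
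$$\gamma=\frac2p\in(0,1],\qquad a(t)=\|u(t)\|_{\dot H^{\frac12+\gamma}}.$$

\medskip
{\bf Step 1.} Reduction to $\omega$ and $z$.

Fix $\theta$ and $r$, once and for all, with
\begin{equation}\label{param}
0<\theta<\min\Big\{\frac1{12},\ \frac\gamma4,\ \frac1{r_0}-\frac12\Big\},
\qquad \frac1r=\frac12+\theta.
\end{equation}
Then $r_0<r<2$ and $2-r<4\theta<\gamma$. Define $N,D\ge0$ by
\begin{equation}\label{ND}
N^2=\|\omega\|_r^2+\|\Lambda^{-3\theta}z\|_2^2,\qquad
D^2=\|\nabla\omega\|_r^2+\|\Lambda^{-3\theta}\nabla z\|_2^2.
\end{equation}
The idea of measuring $\omega$ in $L^r$ with $r<2$, and $z$ in an anisotropic
space of the same scaling, is from \cite{CZ,CZZ}. The purely horizontal weight is
the one applied to $\nabla v^3$ in \cite{HLLZ}. We observe that
$\|v^h\|_\infty\lesssim N+D$. This reduces the theorem, for all $p$ at once, to
the inequality
\begin{equation}\label{key}
\frac12\frac d{dt}N^2+(r-1)D^2\le C\,a\,N^\gamma D^{2-\gamma}.
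\end{equation}

\medskip
{\bf Step 2.} Estimate of $\omega$.

The source in the equation for $\omega$ is $B\cdot\nabla u$, where
$B=\nabla\times(v^h,0)$. In \cite{HLLZ,LYZ} it is broken into pieces, each of
which needs its own fractional calculus. We keep it whole in order to use
$\dv B=0$. We cut $u$ at one isotropic frequency and integrate by parts on the
high part. No derivative falls on $B$, so only Lebesgue norms of $B$ are needed.
Two ingredients of this step appear in earlier work. The trace bound for
$\nabla_hu$, which avoids the logarithm at $p=2$, is used for that purpose in
\cite{GXZ}. The fractional smoothness of $|\omega|^{r-2}\omega$ is exploited in
\cite{CZ,CZZ}, and our summation over scales is an elementary form of the
refinement in \cite{LYZ}.

\medskip
{\bf Step 3.} Estimate of $z$.

Here we take absolute values on the Fourier side. After symmetrisation, a
pointwise bound on its symbol gives the transport term the same form as a
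pressure term. Only three integrals remain, and one product law bounds them all.
Both the symmetrisation and the device of sharing the norm $a$ between two factors
of $u$ have counterparts in \cite{HLLZ}.

\medskip
Section \ref{s2} contains the notation and two standard lemmas, with proofs.
Sections \ref{s3}, \ref{s4} and \ref{s5} carry out the three steps, and Section
\ref{s6} concludes.

\section{Notation and preliminaries}\label{s2}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the exponents
involved. The norm of $L^q(\R^3)$ is $\|\cdot\|_q$, vectors and matrices carry the
Euclidean norm, and $r'=r/(r-1)$. Points and frequencies are split as
$x=(x_h,x_3)$ and $\xi=(\xi_h,\xi_3)$. In $L^{q_1}_vL^{q_2}_h$ the norm in $x_h$
is taken first. The Fourier transform is unitary, $\Lambda$ has symbol $|\xi_h|$,
and
$$\|f\|_{s,\sigma}=\big\||\xi_h|^s|\xi_3|^\sigma\hat f\big\|_2 .$$
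If $s,\sigma\ge0$, then $\|f\|_{s,\sigma}\le\|f\|_{\dot H^{s+\sigma}}$. For
$f\in L^2$, apply in turn Sobolev's inequality in $x_h$, Minkowski's inequality
and Sobolev's inequality in $x_3$. This gives
\begin{equation}\label{sob}
\|f\|_{L_v^{\frac2{1-2\sigma}}L_h^{\frac2{1-s}}}\lesssim\|f\|_{s,\sigma},
\qquad 0\le s<1,\quad 0\le\sigma<\tfrac12 .
\end{equation}
For $(s,\sigma)=(2\theta,\theta)$ the left side is $\|f\|_{r'}$, so by duality
\begin{equation}\label{dual}
\|f\|_{-2\theta,-\theta}\lesssim\|f\|_r .
\end{equation}

The first lemma describes the dissipation in $L^r$.

\begin{lem}\label{diss}
If $f\in H^2\cap W^{2,r}$ is real valued, then
$$(r-1)\|\nabla f\|_r^2\le-\|f\|_r^{2-r}\int\Delta f\,|f|^{r-2}f\,dx .$$
\end{lem}

\begin{proof}
For $\epsilon>0$, an integration by parts shows that
$$(r-1)\int|\nabla f|^2(f^2+\epsilon)^{\frac r2-1}dx
\le-\int\Delta f\,(f^2+\epsilon)^{\frac r2-1}f\,dx .$$
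Let $\epsilon\to0$, with monotone convergence on the left and dominated
convergence on the right. Since $\nabla f=0$ a.e.\ on $\{f=0\}$, H\"older's
inequality gives
$\|\nabla f\|_r^2\le\|f\|_r^{2-r}\int_{f\ne0}|\nabla f|^2|f|^{r-2}dx$, and the
lemma follows.
\end{proof}

The second is the usual product law for Sobolev spaces (compare
\cite[Chapter 2]{BCD}) in anisotropic form. From now on $\zeta=-\xi-\eta$, and
$$J(f_1,f_2,f_3)=\iint|\hat f_1(\xi)|\,|\hat f_2(\eta)|\,|\hat f_3(\zeta)|
\,d\xi\,d\eta .$$
The measure $d\xi\,d\eta$ is invariant under permutations of $\xi,\eta,\zeta$.
By Plancherel's theorem, $|\int f_1f_2f_3\,dx|\lesssim J(f_1,f_2,f_3)$.

\begin{lem}[Trilinear estimate]\label{tri}
Let $s_i<1$ and $\sigma_i<\frac12$ satisfy $s_1+s_2+s_3=1$ and
$\sigma_1+\sigma_2+\sigma_3=\frac12$. Then
$$J(f_1,f_2,f_3)\lesssim
\|f_1\|_{s_1,\sigma_1}\|f_2\|_{s_2,\sigma_2}\|f_3\|_{s_3,\sigma_3}.$$
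\end{lem}

\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_3<\frac n2$ have sum $\frac n2$, and let $F_i\ge0$
be functions on $\R^n$. We claim that
$$\iint\frac{F_1(\xi)F_2(\eta)F_3(\zeta)}
{|\xi|^{\alpha_1}|\eta|^{\alpha_2}|\zeta|^{\alpha_3}}\,d\xi\,d\eta
\lesssim\|F_1\|_{L^2}\|F_2\|_{L^2}\|F_3\|_{L^2}.$$
By symmetry it suffices to integrate over $|\xi|\le\min\{|\eta|,|\zeta|\}$, where
$\frac12|\eta|\le|\zeta|\le2|\eta|$. By Cauchy-Schwarz, this part is at most a
constant times
$$\Big(\iint F_1(\xi)^2F_3(\zeta)^2\,d\xi\,d\eta\Big)^{\frac12}
\Big(\int F_2(\eta)^2|\eta|^{2\alpha_1-n}
\int_{|\xi|\le|\eta|}|\xi|^{-2\alpha_1}d\xi\,d\eta\Big)^{\frac12}.$$
The innermost integral equals $C|\eta|^{n-2\alpha_1}$, which proves the claim. Now
use the claim with $n=1$ in the vertical frequencies, and then with $n=2$ in the
horizontal ones.
\end{proof}

\section{Reduction to $\omega$ and $\partial_3v^3$}\label{s3}

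We use the following classical facts; see \cite{FK,Ka} and
\cite[Chapter 5]{BCD}. A divergence free $v_0\in\dot H^{\frac12}$ generates a
unique maximal mild solution
$v\in C([0,\Tm);\dot H^{\frac12})\cap L^2_{\rm loc}([0,\Tm);\dot H^{\frac32})$,
and
\begin{itemize}
\item[(i)] $v\in C^1((0,\Tm);\dot H^{\frac12}\cap\dot H^s)$ for every
$s\ge\frac12$;
\item[(ii)] $t^{\frac12}\|v(t)\|_\infty+t^{\frac14}\|\nabla v(t)\|_2\to0$ as
$t\to0$;
\item[(iii)] if $\Tm<\infty$, then $\|\nabla v(t)\|_2$ is unbounded as $t\to\Tm$.
\end{itemize}
In the rest of the paper $v$ is the maximal solution with the data of Theorem
\ref{main}. Its vorticity keeps its integrability, by a routine linear argument.

\begin{lem}\label{pers}
We have $\Omega\in C([0,\Tm);L^{r_0})\cap C((0,\Tm);W^{s,r_0})$ for all $s\ge0$.
\end{lem}

\begin{proof}
The vorticity satisfies $\Omega=e^{t\Delta}\Omega_0+K\Omega$, where
$$KF(t)=\int_0^te^{(t-\tau)\Delta}\,\nabla\times(v\times F)(\tau)\,d\tau,\qquad
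\|KF(t)\|_q\lesssim\int_0^t
\frac{\|v(\tau)\|_\infty\|F(\tau)\|_q}{(t-\tau)^{1/2}}\,d\tau .$$
By (ii), for small $T$ the operator $K$ is a contraction both for the norm
$\sup_{0<t\le T}t^{1/4}\|F(t)\|_2$ and on $C([0,T];L^{r_0})$. The first property
gives $\Omega=\sum_{n\ge0}K^n(e^{t\Delta}\Omega_0)$, and the second shows that this
series converges in $C([0,T];L^{r_0})$. On a compact subinterval of $(0,\Tm)$ the
velocity is bounded, so the argument can be repeated there with a fixed time step.
Hence $\Omega\in C([0,\Tm);L^{r_0})$.

On such a subinterval all spatial derivatives of $v$ are bounded too, so
multiplication by $v$ is bounded on the Bessel potential space $W^{s,r_0}$.
Moreover $e^{t\Delta}\nabla$ maps $W^{s,r_0}$ to $W^{s+\frac12,r_0}$ with norm
$O(t^{-3/4})$ as $t\to0$. Duhamel's formula, started at a positive time, therefore
raises $s$ by $\frac12$, and we conclude by induction.
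\end{proof}

By (i), Lemma \ref{pers} and the vorticity equation, $\omega$ is continuous on
$(0,\Tm)$ with values in $H^2\cap W^{2,r}$, and $C^1$ with values in $L^r$. Since
$|\hat z|\le|\xi_h||\hat v^h|$ and $6\theta<\frac12$, fact (i) also shows that
$\Lambda^{-\alpha}z\in C^1((0,\Tm);H^2)$ for $0\le\alpha\le6\theta$. Thus $N^2$ is
$C^1$ and $D$ is continuous on $(0,\Tm)$, and the energy computations below are
justified on this interval.

\begin{prop}\label{red}
Let $m(\xi)=|\xi_h|^{1-2\theta}|\xi|^{-\theta}$. Then
\begin{equation}\label{vh}
\big\|m|\xi|^{\kappa}\hat v^h\big\|_2\lesssim N^{1-\kappa}D^{\kappa},
\qquad0\le\kappa\le1 .
\end{equation}
If $\Tm<\infty$, then $\int_{t_0}^{\Tm}(N^2+D^2)\,dt=\infty$ for every
$t_0\in(0,\Tm)$.
\end{prop}

\begin{proof}
The horizontal curl and divergence of $v^h$ are $\omega$ and $-z$. Hence
$|\xi_h|^2|\hat v^h|^2=|\hat\omega|^2+|\hat z|^2$, and
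$$m|\hat v^h|\le|\xi_h|^{-2\theta}|\xi_3|^{-\theta}|\hat\omega|
+|\xi_h|^{-3\theta}|\hat z| .$$
With \eqref{dual} this proves \eqref{vh} for $\kappa=0$ and $\kappa=1$. H\"older's
inequality gives the other values.

The function $m^{-2}(1+|\xi|)^{-2}$ is integrable on $\R^3$, because
$|\xi_h|^{4\theta-2}$ is integrable on the unit sphere and
$\int_0^\infty\rho^{6\theta}(1+\rho)^{-2}d\rho<\infty$. So \eqref{vh} and
Cauchy-Schwarz yield
$$\|v^h\|_\infty\lesssim\|\hat v^h\|_1\lesssim N+D .$$
What remains is the simplest case of the known two component criterion (see
\cite{BC}). We have
$$\frac12\frac d{dt}\|\nabla v\|_2^2+\|\nabla^2v\|_2^2
=-\sum_{i,j,k}\int\partial_kv^i\,\partial_iv^j\,\partial_kv^j\,dx .$$
Every term on the right has a factor that is a derivative of $v^h$; when $i=j=3$,
this factor is $\partial_3v^3=-\dv_hv^h$. Moving that derivative onto the other two
factors, we bound the sum by $C\|v^h\|_\infty\|\nabla v\|_2\|\nabla^2v\|_2$. Thus
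$$\frac d{dt}\|\nabla v\|_2^2\lesssim(N^2+D^2)\|\nabla v\|_2^2,$$
and the last assertion follows from Gronwall's inequality and (iii).
\end{proof}

\section{Estimate of $\omega$}\label{s4}

\begin{prop}\label{pom}
On $(0,\Tm)$,
$$\frac12\frac d{dt}\|\omega\|_r^2+(r-1)\|\nabla\omega\|_r^2
\lesssim aN^\gamma D^{2-\gamma}.$$
\end{prop}

\begin{proof}
Let $B=\nabla\times(v^h,0)=(-\partial_3v^2,\partial_3v^1,\omega)$. Then $\dv B=0$,
and $\Omega-B=(\partial_2u,-\partial_1u,0)$ is orthogonal to $\nabla u$. The third
component of the vorticity equation is therefore
$$\partial_t\omega+v\cdot\nabla\omega-\Delta\omega=B\cdot\nabla u .$$
At a time when $\omega\equiv0$ there is nothing to prove. Otherwise put
$$g=|\omega|^{r-2}\omega,\qquad \ell=\|\omega\|_r/\|\nabla\omega\|_r,$$
and test the equation with $\|\omega\|_r^{2-r}g$. The transport term vanishes, and
Lemma \ref{diss} handles the Laplacian. Since
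$\|\omega\|_r\,\ell^{\gamma-1}\le N^\gamma D^{1-\gamma}$, it suffices to prove
\begin{equation}\label{goal}
\Big|\int(B\cdot\nabla u)\,g\,dx\Big|
\lesssim aD\,\|\omega\|_r^{r-1}\ell^{\gamma-1}.
\end{equation}

\emph{Multiplication by $B$.} Set
$\|f\|_*=\|f\|_{L_v^\infty L_h^2}+\|f\|_{\dot H^{1/2}}$. We claim that for
$f\in H^1$,
\begin{equation}\label{mult}
\|\omega f\|_r\lesssim D\|f\|_{\dot H^{\frac12}},\qquad
\|f\,\partial_3v^h\|_r\lesssim D\|f\|_* .
\end{equation}
The first bound follows from $\|\omega f\|_r\le\|\omega\|_{3r/(3-r)}\|f\|_3$ and
Sobolev's inequality. For the second, write $\partial_3v^h=W_1-W_2$, where
$W_1=(-\partial_2,\partial_1)\Delta_h^{-1}\partial_3\omega$ and
$W_2=\nabla_h\Delta_h^{-1}\partial_3z$. By H\"older's inequality,
\begin{align*}
\|W_1f\|_r&\le\|W_1\|_{L_v^rL_h^{1/\theta}}\|f\|_{L_v^\infty L_h^2}
\lesssim\|\partial_3\omega\|_r\|f\|_{L_v^\infty L_h^2},\\
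\|W_2f\|_r&\le\|W_2\|_{L_v^2L_h^{2/(3\theta)}}
\|f\|_{L_v^{1/\theta}L_h^{2/(1-\theta)}}
\lesssim\|\Lambda^{-3\theta}\partial_3z\|_2\|f\|_{\dot H^{\frac12}} .
\end{align*}
In the first line we used the Hardy-Littlewood-Sobolev inequality in $\R^2$. In
the second we used \eqref{sob} with $(s,\sigma)=(1-3\theta,0)$ and
$(\theta,\frac12-\theta)$. This proves \eqref{mult}.

\emph{Smooth test functions.} Given $\lambda>0$, write $u=u_\flat+u_\sharp$, where
$\hat u_\flat=\mathbf 1_{|\xi|\le\lambda}\hat u$. Then
\begin{equation}\label{cut}
\|\partial_3u_\flat\|_{\dot H^{\frac12}}+\|\nabla_hu_\flat\|_*
\lesssim\lambda^{1-\gamma}a,\qquad
\|u_\sharp\|_*\lesssim\lambda^{-\gamma}a .
\end{equation}
The $\dot H^{\frac12}$ bounds are immediate. For the others, note that
$\|u_\flat\|_{\dot H^{3/2}}\le\lambda^{1-\gamma}a$ and
$\|f\|_{L_v^\infty L_h^2}\lesssim\|\int|\hat f|\,d\xi_3\|_{L^2_{\xi_h}}$, and apply
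Cauchy-Schwarz in $\xi_3$ with
$$\int_\R\frac{|\xi_h|^2}{|\xi|^3}\,d\xi_3=2,\qquad
\int_\R\frac{\mathbf 1_{|\xi|>\lambda}}{|\xi|^{1+2\gamma}}\,d\xi_3
\le\int_\R\frac{d\xi_3}{\max\{\lambda,|\xi_3|\}^{1+2\gamma}}
\lesssim\lambda^{-2\gamma}.$$
Now let $\varphi\in W^{1,r'}$. Since $\dv B=0$,
$$\int(B\cdot\nabla u)\varphi\,dx
=\int(B\cdot\nabla u_\flat)\varphi\,dx-\int u_\sharp\,B\cdot\nabla\varphi\,dx .$$
We have
$|B\cdot\nabla u_\flat|\le|\partial_3v^h||\nabla_hu_\flat|+|\omega||\partial_3u_\flat|$,
so \eqref{mult} and \eqref{cut} give
\begin{equation}\label{test}
\Big|\int(B\cdot\nabla u)\varphi\,dx\Big|\lesssim
aD\,\lambda^{1-\gamma}\big(\|\varphi\|_{r'}+\lambda^{-1}\|\nabla\varphi\|_{r'}\big)
\qquad\text{for every }\lambda>0 .
\end{equation}

\emph{The test function $g$.} The map $s\mapsto|s|^{r-2}s$ is H\"older continuous
of order $r-1$ on $\R$, and $(r-1)r'=r$. Therefore
\begin{equation}\label{hold}
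\|g\|_{r'}=\|\omega\|_r^{r-1},\qquad
\|g(\cdot-y)-g\|_{r'}\lesssim\big(|y|\,\|\nabla\omega\|_r\big)^{r-1}.
\end{equation}
Fix $\chi\in C_c^\infty(\R^3)$ with integral $1$. Put $\lambda_j=2^j/\ell$ and
$\chi_j=\lambda_j^3\chi(\lambda_j\,\cdot)$, and let
$$\varphi_0=\chi_0*g,\qquad\varphi_j=(\chi_j-\chi_{j-1})*g\quad(j\ge1).$$
Then $g=\sum_{j\ge0}\varphi_j$ in $L^{r'}$, and
$$\|\varphi_j\|_{r'}+\lambda_j^{-1}\|\nabla\varphi_j\|_{r'}
\lesssim2^{-j(r-1)}\|\omega\|_r^{r-1}.$$
For $j=0$ this follows from the first part of \eqref{hold}. For $j\ge1$ it follows
from the second, because the kernels $\chi_j-\chi_{j-1}$ and
$\lambda_j^{-1}\nabla(\chi_j-\chi_{j-1})$ have mean zero, are bounded in $L^1$, and
are supported in $|y|\lesssim2^{-j}\ell$. As $B\cdot\nabla u\in L^r$, we may apply
\eqref{test} to each $\varphi_j$ with $\lambda=\lambda_j$ and add the results:
$$\Big|\int(B\cdot\nabla u)\,g\,dx\Big|\lesssim
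aD\,\|\omega\|_r^{r-1}\ell^{\gamma-1}\sum_{j\ge0}2^{j(2-r-\gamma)} .$$
The series converges by the choice \eqref{param}, and \eqref{goal} is proved.
\end{proof}

\section{Estimate of $\partial_3v^3$}\label{s5}

\begin{prop}\label{pz}
On $(0,\Tm)$,
$$\frac12\frac d{dt}\|\Lambda^{-3\theta}z\|_2^2+\|\Lambda^{-3\theta}\nabla z\|_2^2
\lesssim aN^\gamma D^{2-\gamma}.$$
\end{prop}

\begin{proof}
From \eqref{NS} we obtain
\begin{align*}
\partial_tz-\Delta z
&=-v^h\cdot\nabla_hz-z^2-\partial_3v^h\cdot\nabla_hu-u\,\partial_3z-\partial_3^2P,\\
-\Delta P&=\sum_{i,j=1}^2\partial_iv^j\partial_jv^i+z^2
+2\,\partial_3v^h\cdot\nabla_hu .
\end{align*}
Test the first equation with $\psi=\Lambda^{-6\theta}z$. Its left side gives the
quantity to be estimated. We claim that its right side contributes at most
$C(J_1+J_2+J_3)$, where
$$J_1=J(\Lambda v^h,\Lambda v^h,\psi),\qquad
J_2=J(\partial_3v^h,\Lambda u,\psi),\qquad
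J_3=J(\Lambda\partial_3v^h,u,\psi).$$
For every term except $v^h\cdot\nabla_hz$, this follows at once from
$|\hat z|\le|\xi_h||\hat v^h|$ and
$|\widehat{\partial_3^2P}|\le|\widehat{\Delta P}|$. For the remaining term,
symmetry in $\eta$ and $\zeta$ gives, with an absolute constant $c$,
$$\int(v^h\cdot\nabla_hz)\,\psi\,dx
=c\iint_{|\zeta_h|\le|\eta_h|}\hat v^h(\xi)\cdot
\big(\eta_h|\zeta_h|^{-6\theta}+\zeta_h|\eta_h|^{-6\theta}\big)\,
\hat z(\eta)\,\hat z(\zeta)\,d\xi\,d\eta .$$
Since $\eta_h=-\xi_h-\zeta_h$, the vector in parentheses equals
$$-\xi_h|\zeta_h|^{-6\theta}
+\zeta_h\big(|\eta_h|^{-6\theta}-|\zeta_h|^{-6\theta}\big).$$
On the region of integration $0\le|\eta_h|-|\zeta_h|\le|\xi_h|$. By the mean value
theorem, this vector has length at most $(1+6\theta)|\xi_h||\zeta_h|^{-6\theta}$.
So the integral is bounded by $CJ(\Lambda v^h,z,\psi)\le CJ_1$, as claimed.

Let $\beta=\frac{1-\gamma}3\in[0,\frac13)$. We apply Lemma \ref{tri} with the
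following pairs $(s_i,\sigma_i)$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
 &(s_1,\sigma_1)&(s_2,\sigma_2)&(s_3,\sigma_3)\\ \hline
J_1&(\frac12-\frac\gamma4-3\theta,\ \frac12-\frac\gamma4)
   &(\frac12-\frac\gamma4-3\theta,\ \frac12-\frac\gamma4)
   &(\frac\gamma2+6\theta,\ \frac{\gamma-1}2)\\
J_2&(1-2\theta,\ -\theta)&(-\beta-2\theta,\ \frac13+\theta)
   &(\beta+4\theta,\ \frac16)\\
J_3&(-2\theta,\ -\theta)&(1-\beta-2\theta,\ \frac13+\theta)
   &(\beta+4\theta,\ \frac16)
\end{array}
$$
In each row the $s_i$ add up to $1$ and the $\sigma_i$ to $\frac12$. The conditions
$s_i<1$ and $\sigma_i<\frac12$ hold because $0<\gamma\le1$ and
$0<\theta<\frac1{12}$.

\emph{Estimate of $J_1$.} In the first row we have
$|\xi_h|^{1+s_1}|\xi_3|^{\sigma_1}\le m|\xi|^{1-\frac\gamma2}$. Since
$|\hat\psi|=|\xi_h|^{-6\theta}|\xi_3||\hat u|$, we get from \eqref{vh}
\begin{equation}\label{J1}
J_1\lesssim\big(N^{\frac\gamma2}D^{1-\frac\gamma2}\big)^2\,
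\|u\|_{\frac\gamma2,\frac{1+\gamma}2}
\le N^\gamma D^{2-\gamma}\|u\|_{\dot H^{\frac12+\gamma}}
=aN^\gamma D^{2-\gamma}.
\end{equation}

\emph{Estimate of $J_2$ and $J_3$.} The last two rows lead to the same three norms.
The first of them is
$\|v^h\|_{1-2\theta,1-\theta}\le\|m|\xi|\hat v^h\|_2\lesssim D$. Hence
\begin{equation}\label{J23}
J_2+J_3\lesssim D\,\|u\|_{1-\beta-2\theta,\frac13+\theta}\,
\|u\|_{\beta-2\theta,\frac76}.
\end{equation}
Consider the weights $w_0=|\xi|^{\frac12+\gamma}$ and
$w_1=|\xi_h|^{-3\theta}|\xi_3||\xi|^{1-\gamma}$. We have $\|w_0\hat u\|_2=a$ and,
by \eqref{ND}, $\|w_1\hat u\|_2\le N^\gamma D^{1-\gamma}$. H\"older's inequality
gives
\begin{equation}\label{int}
\|w_0^{1-\kappa}w_1^\kappa\,\hat u\|_2\le
a^{1-\kappa}\big(N^\gamma D^{1-\gamma}\big)^\kappa,\qquad0<\kappa<1 .
\end{equation}
On the other hand,
\begin{align*}
w_0^{2/3}w_1^{1/3}&=|\xi_h|^{-\theta}|\xi_3|^{\frac13}|\xi|^{1-\beta}
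\ge|\xi_h|^{1-\beta-2\theta}|\xi_3|^{\frac13+\theta},\\
w_0^{1/3}w_1^{2/3}&=|\xi_h|^{-2\theta}|\xi_3|^{\frac23}|\xi|^{\frac12+\beta}
\ge|\xi_h|^{\beta-2\theta}|\xi_3|^{\frac76}.
\end{align*}
By \eqref{int} with $\kappa=\frac13$ and $\kappa=\frac23$, the product of the two
norms of $u$ in \eqref{J23} is at most $aN^\gamma D^{1-\gamma}$. Thus
$J_2+J_3\lesssim aN^\gamma D^{2-\gamma}$.
\end{proof}

\section{Gronwall and proof of the main theorem}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
The sum of the inequalities in Propositions \ref{pom} and \ref{pz} gives
\eqref{key}. Since $2/\gamma=p$, Young's inequality turns this into
$$\frac d{dt}N^2+(r-1)D^2\le Ca^pN^2\qquad\text{on }(0,\Tm).$$
By uniqueness $T^*\le\Tm$. Fix $t_0\in(0,T^*)$. For $t_0\le t<T^*$, Gronwall's
inequality yields
$$N(t)^2+(r-1)\int_{t_0}^tD^2\,d\tau\le N(t_0)^2\exp\big(CI_p(v^3)\big).$$
As $T^*$ is finite, $\int_{t_0}^{T^*}(N^2+D^2)\,dt<\infty$, and Proposition
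\ref{red} rules out $\Tm=T^*$. Hence $\Tm>T^*$. The stated properties of $v$ and
$\Omega$ on $[0,T^*]$ and on $[t_0,T^*]$ now follow from the local theory recalled
in Section \ref{s3} and from Lemma \ref{pers}.
\end{proof}

\begin{rem}\label{besov}
Let $2<p<\infty$, so that $0<\gamma<1$. Then the proof works with the Besov norm
$a=\sup_{j\in\mathbb Z}\|\mathbf 1_{2^j\le|\xi|<2^{j+1}}w_0\hat u\|_2$, which gives
the theorem of \cite{LYZ}. Indeed, the definition of $a$ was used only in
\eqref{cut}, \eqref{J1} and \eqref{int}. Summing geometric series, we find
$$\|u_\flat\|_{\dot H^{\frac32}}\lesssim\lambda^{1-\gamma}a,\qquad
\|u_\sharp\|_{\dot H^{\frac12+\frac\gamma2}}\lesssim\lambda^{-\frac\gamma2}a .$$
Apply the proofs of \eqref{cut} and \eqref{J1} to $u_\flat$ with $1$ in place of
$\gamma$, and to $u_\sharp$ with $\frac\gamma2$ in place of $\gamma$; in $J_1$ only
the factor $\psi$ is split. This gives \eqref{cut} again, together with
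$$J_1\lesssim a\lambda^{1-\gamma}ND
+a\lambda^{-\frac\gamma2}N^{\frac\gamma2}D^{2-\frac\gamma2},$$
which is the bound \eqref{J1} when $\lambda=D/N$ (if $N=0$, then $J_1=0$). Finally,
H\"older's inequality on each dyadic shell replaces \eqref{int} by
$$\|w_0^{1-\kappa}w_1^\kappa\,\hat u\|_2\lesssim
a^{1-\kappa}\sum_{j\in\mathbb Z}\min\big\{2^{j(1-\gamma)}N,\ 2^{-j\gamma}D\big\}^\kappa
\lesssim a^{1-\kappa}\big(N^\gamma D^{1-\gamma}\big)^\kappa .$$
\end{rem}

\end{document}
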